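\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\VN}{{}^{N}\!V}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The limit distribution of generalized distance covariance:\\
a proof by Gaussian randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

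\begin{abstract}
Generalized distance covariance measures the dependence of two random vectors by an $L^2$-norm built from two L\'evy measures. B\"ottcher, Keller-Ressel and Schilling proved that, under independence, its rescaled estimator converges in law to the squared norm of a Gaussian field. We derive this theorem from the one-dimensional central limit theorem, applied conditionally on a single Gaussian random direction.

The proof needs no functional limit theorem, no tightness estimate and no spectral decomposition. It does not use the logarithmic moment condition of the original statement, and we show that the remaining moment condition is necessary.
\end{abstract}

\section{Introduction}

Distance covariance goes back to Sz\'ekely, Rizzo and Bakirov \cite{SRB}. In the generalized form due to B\"ottcher, Keller-Ressel and Schilling \cite{BKS}, it assigns to random vectors $X$ in $\real^m$ and $Y$ in $\real^n$ the number
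\begin{equation}\label{eq:V}
V^2(X,Y)=\iint |f_{(X,Y)}(s,t)-f_X(s)f_Y(t)|^2\,\mu(\dd s)\,\nu(\dd t),
\end{equation}
where $f$ stands for characteristic functions and $\mu,\nu$ are symmetric L\'evy measures. Evaluating \eqref{eq:V} at the empirical distribution of $N$ observations gives an estimator $\VN^2$. The main theorem of \cite{BKS}, on which the tests of independence rest, is Theorem~4.5 there: if $X$ and $Y$ are independent and satisfy two moment conditions, then
\begin{equation}\label{eq:intro}
N\cdot\VN^2\xrightarrow[N\to\infty]{d}\iint|\G(s,t)|^2\,\mu(\dd s)\,\nu(\dd t)
\end{equation}
for a Gaussian field $\G$ with an explicit covariance. Three routes to results of this kind appear in the literature.

\begin{enumerate}
\item \emph{Empirical characteristic functions.} The proof in \cite{BKS} uses Cs\"org\H{o}'s functional limit theorems \cite{Cs81,Cs85} on compact sets and then removes a truncation of $\mu$ and $\nu$. The functional limit theorem is the source of a logarithmic moment condition.

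\item \emph{Degenerate V-statistics.} This is the approach of Lyons \cite{Ly} and Jakobsen \cite{Jak} in metric spaces; see also B\"ottcher \cite{Bo}. The limit is described by the eigenvalues of integral operators. A recent version of the result by Edelmann \cite[Thm.~2.1]{Ed} covers continuous distances of negative type under first moments. Thus it is already known that the logarithmic condition can be dropped.

\item \emph{Limit theorems in Hilbert space.} Up to a small error, the statistic is the squared norm of a normalized sum $S_N$ of Hilbert space valued random variables, and one quotes an infinite-dimensional central limit theorem. See Diz-Castro et al.\ \cite[Thm.~2]{DFG}, who allow dependent data. Fern\'andez \& Rivera \cite[Thm.~1]{FR} carry out the infinite-dimensional step for general kernel statistics: they diagonalize the covariance operator, pass to the limit in finitely many coordinates, and require the other coordinates to be small uniformly in $N$.
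\end{enumerate}

The third route is the shortest we know. We keep its elementary first step and replace the infinite-dimensional limit theorem by the identity
\begin{equation}\label{eq:idea}
\Ee\,\ee^{-\lambda^2\|S_N\|^2/2}=\Ee\,\ee^{\ii\lambda W(S_N)},
\qquad W(u)=\sum_j\gamma_j\langle u,e_j\rangle .
\end{equation}
Here $(e_j)$ is any orthonormal basis and the $\gamma_j$ are auxiliary independent standard normal variables. If the $\gamma_j$ are held fixed, $W(S_N)$ is a normalized sum of i.i.d.\ \emph{real} random variables. The classical central limit theorem and bounded convergence therefore give the limit of the Laplace transform of $\|S_N\|^2$. Neither the measures nor the sum $S_N$ are truncated, so there is no interchange of limits to justify.

The identity \eqref{eq:idea} is classical. It expresses the positive definiteness of $\ee^{-\|u\|^2}$, cf.\ Schoenberg \cite{Sch}. Evaluating such an expectation in both orders is the device by which Donati-Martin \& Yor \cite{DY} obtain identities in law for Gaussian quadratic functionals. As we recall, Gaussian randomization also occurs in work of Nagaev and Chebotarev on asymptotic expansions in Hilbert space, and Janson \cite{Jan} uses i.i.d.\ Gaussian sequences to define distance covariance for Hilbert space valued data. Our contribution is to use this device to reduce \eqref{eq:intro} to the scalar central limit theorem.

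Section~\ref{sec:tools} contains the randomization argument and Section~\ref{sec:main} deduces \eqref{eq:intro}. Section~\ref{sec:remarks}, which is not needed for this, treats consistency and the necessity of the moment condition. No result of \cite{BKS} is used.

\begin{notation}
For functions $g$ on $\real^m$ and $h$ on $\real^n$ we put $(g\otimes h)(s,t)=g(s)h(t)$. The norm of $L^2(\mu)$ is $\|\cdot\|_\mu$. A bar means complex conjugation, and normal laws may have variance zero. A complex random field is called Gaussian if its real and imaginary parts are jointly Gaussian.
\end{notation}

\section{Auxiliary results}\label{sec:tools}

\subsection{L\'evy measures and moments}

Throughout, $\mu$ and $\nu$ are symmetric Borel measures on $\real^m\setminus\{0\}$ and $\real^n\setminus\{0\}$ which integrate $\min\{1,|\cdot|^2\}$. Their continuous negative definite functions are
\[
\Phi(x)=\int(1-\cos s\cdot x)\,\mu(\dd s)
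\quad\text{and}\quad
\Psi(y)=\int(1-\cos t\cdot y)\,\nu(\dd t).
\]
Full support, which is assumed in \cite{BKS}, will be needed only in Corollary~\ref{cor:sharp}. The variance $1-|f_X(s)|^2$ of $\ee^{\ii s\cdot X}$ is at most $\Ee|\ee^{\ii s\cdot X}-1|^2=2\Ee(1-\cos s\cdot X)$. Hence, by Tonelli's theorem,
\begin{equation}\label{eq:ab}
a:=\int(1-|f_X|^2)\,\dd\mu\le 2\Ee\Phi(X)
\quad\text{and}\quad
b:=\int(1-|f_Y|^2)\,\dd\nu\le 2\Ee\Psi(Y).
\end{equation}

\subsection{Gaussian randomization of squared norms}

Besides the central limit theorem for i.i.d.\ real random variables with finite variance, we use two textbook facts. First, a series of independent centred random variables with summable variances converges a.s.\ and in $L^2$. Second, if $T_N,T$ are $[0,\infty)$-valued and $\Ee\,\ee^{-\theta T_N}\to\Ee\,\ee^{-\theta T}$ for all $\theta>0$, then $T_N\to T$ in distribution; see Feller \cite[Sec.~XIII.1]{Fe}.

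\begin{proposition}\label{prop:key}
Let $U_1,U_2,\dots$ and $G$ be random variables in a real separable Hilbert space $H$, where the $U_k$ are i.i.d.\ and $\Ee\|U_1\|^2+\Ee\|G\|^2<\infty$. Assume that
\begin{equation}\label{eq:hyp}
\Ee\langle U_1,h\rangle=0
\quad\text{and}\quad
\langle G,h\rangle\sim\mathcal N\bigl(0,\Ee\langle U_1,h\rangle^2\bigr)
\qquad\text{for all }h\in H.
\end{equation}
Then $S_N:=N^{-1/2}(U_1+\dots+U_N)$ satisfies $\|S_N\|^2\to\|G\|^2$ in distribution.
\end{proposition}

\begin{proof}
Fix $\lambda\in\real$ and an orthonormal basis $(e_j)$ of $H$. Let $\gamma=(\gamma_j)$ be i.i.d.\ standard normal variables, independent of $(G,U_1,U_2,\dots)$, and put
\[
h_J:=\sum_{j\le J}\gamma_je_j,\qquad
W(u):=\lim_{J\to\infty}\langle u,h_J\rangle=\sum_j\gamma_j\langle u,e_j\rangle,
\]
with $W(u):=0$ where the series diverges. This is a measurable function of $(\gamma,u)$. For fixed $u$ the series converges a.s.\ and in $L^2$, and $W(u)\sim\mathcal N(0,\|u\|^2)$. Let $S$ be $H$-valued and independent of $\gamma$, with $\Ee\|S\|^2<\infty$. Conditioning on $S$ shows that $\langle S,h_J\rangle\to W(S)$ a.s.\ and in $L^2$, the mean square error being $\Ee\sum_{j>J}\langle S,e_j\rangle^2$, and that
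\begin{equation}\label{eq:laplace}
\Ee\,\ee^{\ii\lambda W(S)}=\Ee\,\ee^{-\lambda^2\|S\|^2/2}.
\end{equation}

Now condition on $\gamma$ instead. Assumption \eqref{eq:hyp} with $h=h_J$ gives
\[
\Ee\bigl(\langle U_1,h_J\rangle\mid\gamma\bigr)=0,\qquad
\Ee\bigl(\ee^{\ii\lambda\langle G,h_J\rangle}\mid\gamma\bigr)
=\exp\Bigl(-\tfrac{\lambda^2}{2}\,\Ee\bigl(\langle U_1,h_J\rangle^2\mid\gamma\bigr)\Bigr).
\]
As $J\to\infty$, the three integrands converge in $L^1$, and so do their conditional expectations. Therefore, almost surely,
\[
\Ee\bigl(W(U_1)\mid\gamma\bigr)=0,\qquad
\Ee\bigl(\ee^{\ii\lambda W(G)}\mid\gamma\bigr)=\ee^{-\lambda^2\sigma^2/2},
\qquad\text{where }\sigma^2:=\Ee\bigl(W(U_1)^2\mid\gamma\bigr)<\infty.
\]
Given $\gamma$, the real random variables $W(U_k)$ are thus i.i.d.\ with mean zero and variance $\sigma^2$, and $W(S_N)=N^{-1/2}\sum_{k\le N}W(U_k)$ a.s. By \eqref{eq:laplace}, the one-dimensional central limit theorem and bounded convergence,
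\[
\Ee\,\ee^{-\lambda^2\|S_N\|^2/2}
=\Ee\Bigl[\Ee\bigl(\ee^{\ii\lambda W(S_N)}\mid\gamma\bigr)\Bigr]
\xrightarrow[N\to\infty]{}
\Ee\,\ee^{-\lambda^2\sigma^2/2}
=\Ee\,\ee^{\ii\lambda W(G)}
=\Ee\,\ee^{-\lambda^2\|G\|^2/2}.
\]
Since $\lambda$ was arbitrary, the Laplace transforms converge, and the claim follows.
\end{proof}

\section{The limit distribution of the estimator}\label{sec:main}

Let $(X_k,Y_k)$, $k\ge1$, be i.i.d.\ copies of $(X,Y)$, and write $\rho=\mu\otimes\nu$ and $r=(s,t)$.

\begin{definition}\label{def:est}
The estimator of $V^2(X,Y)$ is $\VN^2:=\|Z_N\|_\rho^2$, where
\[
Z_N(s,t):=\frac1N\sum_{k=1}^N\ee^{\ii s\cdot X_k+\ii t\cdot Y_k}
-\frac1{N^2}\sum_{k,l=1}^N\ee^{\ii s\cdot X_k+\ii t\cdot Y_l}.
\]
\end{definition}

This is the estimator of \cite{BKS}, see Remark~\ref{rem:same}.a). The following theorem is \cite[Thm.~4.5]{BKS} without the assumption that $\log^{1+\epsilon}(1+|X|^2)$ and $\log^{1+\epsilon}(1+|Y|^2)$ are integrable.

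\begin{theorem}[Limit distribution]\label{thm:main}
Let $X$ and $Y$ be independent with $\Ee\Phi(X)+\Ee\Psi(Y)<\infty$. There is a jointly measurable, centred, complex Gaussian field $\G$ on $\real^{m+n}$ with $\G(-r)=\overline{\G(r)}$ whose covariance $\Ee\,\G(r)\overline{\G(r')}$ equals
\begin{equation}\label{eq:K}
K(r,r'):=\bigl(f_X(s-s')-f_X(s)\overline{f_X(s')}\bigr)
\bigl(f_Y(t-t')-f_Y(t)\overline{f_Y(t')}\bigr).
\end{equation}
For every such field,
\[
N\cdot\VN^2\xrightarrow[N\to\infty]{d}\iint|\G(s,t)|^2\,\mu(\dd s)\,\nu(\dd t)=\|\G\|_\rho^2 .
\]
\end{theorem}

\begin{proof}
Regard $H=L^2(\rho;\mathbb C)$ as a real Hilbert space with $\langle g,h\rangle=\Re\int g\overline h\,\dd\rho$. It is separable because $\rho$ is a $\sigma$-finite Borel measure. Set
\[
\xi_k(s):=\ee^{\ii s\cdot X_k}-f_X(s),\qquad
\eta_k(t):=\ee^{\ii t\cdot Y_k}-f_Y(t),\qquad
U_k:=\xi_k\otimes\eta_k,
\]
and let $\widehat\xi_N$, $\widehat\eta_N$ be the averages of $\xi_k$, $\eta_k$ over $k\le N$. The number $Z_N(s,t)$ is the empirical covariance of the $\ee^{\ii s\cdot X_k}$ and the $\ee^{\ii t\cdot Y_k}$, so it does not change when constants are subtracted from these. Hence
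\begin{equation}\label{eq:split}
\sqrt N\,Z_N=S_N-R_N,\qquad
S_N:=\frac1{\sqrt N}\sum_{k=1}^NU_k,\qquad
R_N:=\sqrt N\;\widehat\xi_N\otimes\widehat\eta_N .
\end{equation}
We have $\Ee|\widehat\xi_N(s)|^2=(1-|f_X(s)|^2)/N$, and likewise for $\widehat\eta_N$. Independence and \eqref{eq:ab} give
\[
\Ee\|R_N\|_\rho^2=N\cdot\frac aN\cdot\frac bN\longrightarrow0 .
\]

Again by independence, the i.i.d.\ fields $U_k$ are centred with covariance $K$, and $\Ee\|U_1\|_\rho^2=ab<\infty$. So they are $H$-valued random variables, and $\Ee\langle U_1,h\rangle=0$ by Fubini's theorem. Lemma~\ref{lem:field} below shows that $\G$ exists and satisfies the assumptions on $G$ in Proposition~\ref{prop:key}. Consequently $\|S_N\|_\rho\to\|\G\|_\rho$ in distribution. Since
\[
\bigl|\,\|\sqrt N Z_N\|_\rho-\|S_N\|_\rho\bigr|\le\|R_N\|_\rho\longrightarrow0
\quad\text{in probability},
\]
the same is true of $\|\sqrt NZ_N\|_\rho$. Taking squares finishes the proof.
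\end{proof}

It remains to supply the routine facts about the limit field.

\begin{lemma}\label{lem:field}
A field $\G$ as described in Theorem~\ref{thm:main} exists. Every such field satisfies $\Ee\|\G\|_\rho^2=ab$ and $\langle\G,h\rangle\sim\mathcal N(0,\Ee\langle U_1,h\rangle^2)$ for all $h\in H$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $(v_i)$ of the real square integrable functions of $(X_1,Y_1)$ and i.i.d.\ standard normal variables $\beta_i$. Put $\G(r):=\sum_i\beta_i\,\Ee[U_1(r)v_i]$, with value $0$ where the series diverges. By Parseval's identity the series converges a.s.\ and in $L^2$ for each $r$, and defines a centred Gaussian field with covariance $K$. Joint measurability and the symmetry $\G(-r)=\overline{\G(r)}$ are inherited from $U_1$.

For any such field, $\Ee\|\G\|_\rho^2=\int K(r,r)\,\rho(\dd r)=ab$. Thus $\int|\G h|\,\dd\rho\le\|\G\|_\rho\|h\|_\rho$ is square integrable, which allows us to apply Fubini's theorem to
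\[
\langle\G,h\rangle=\frac12\int\bigl(\G(r)\overline{h(r)}+\G(-r)h(r)\bigr)\,\rho(\dd r).
\]
It shows that $\langle\G,h\rangle$ is orthogonal to every square integrable random variable which is orthogonal to all $\Re\G(r)$ and $\Im\G(r)$. Hence $\langle\G,h\rangle$ lies in their closed linear span and is centred normal. It also expresses $\Ee\langle\G,h\rangle^2$ in terms of $h$ and $K(\pm r,\pm r')$ alone. The same expression gives $\Ee\langle U_1,h\rangle^2$, because $U_1$ has the same symmetry and covariance.
\end{proof}

\begin{remark}\label{rem:same}
a) In \cite[Def.~4.1]{BKS} the estimator is written in terms of $\Phi_{kk'}=\Phi(X_k-X_{k'})$ and $\Psi_{ll'}=\Psi(Y_l-Y_{l'})$. To compare, put $c_{kl}=\delta_{kl}/N-1/N^2$, so that
\[
|Z_N(s,t)|^2=\sum_{k,l,k',l'}c_{kl}c_{k'l'}\,
\ee^{\ii s\cdot(X_k-X_{k'})}\,\ee^{\ii t\cdot(Y_l-Y_{l'})}.
\]
Averaging over the signs of $s$ and $t$ leaves the $\rho$-integral unchanged and turns both exponentials into cosines. The rows and columns of $(c_{kl})$ sum to zero, so both cosines may then be replaced by $1-\cos$. Integrating yields
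\[
\|Z_N\|_\rho^2
=\frac1{N^2}\sum_{k,k'}\Phi_{kk'}\Psi_{kk'}
-\frac2{N^3}\sum_{k,k',l'}\Phi_{kk'}\Psi_{kl'}
+\frac1{N^4}\sum_{k,k'}\Phi_{kk'}\sum_{l,l'}\Psi_{ll'},
\]
which is the expression used there.

b) The covariance alone does not determine the law of a complex Gaussian field, but together with $\G(-r)=\overline{\G(r)}$ it does; cf.\ \cite[Sec.~3]{BB}. The limit field in \cite{BKS} is an integral of exponentials against a real Brownian bridge and has this symmetry. The two limits therefore agree.
\end{remark}

\section{Remarks on consistency and the moment condition}\label{sec:remarks}

The other limit theorem of B\"ottcher et al., \cite[Thm.~4.4]{BKS}, can also be obtained from its scalar counterpart without truncation. Here $X$ and $Y$ may be dependent.

\begin{theorem}[Consistency]
If $\Ee\Phi(X)+\Ee\Psi(Y)<\infty$, then $\VN^2\to V^2(X,Y)<\infty$ almost surely.
\end{theorem}

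\begin{proof}
Define $\xi_k,\eta_k$ as before. An empirical variance is at most the empirical second moment, so the Cauchy--Schwarz inequality gives
\[
|Z_N|^2\le D_N:=\Bigl(\frac1N\sum_{k=1}^N|\xi_k|^2\Bigr)\otimes\Bigl(\frac1N\sum_{k=1}^N|\eta_k|^2\Bigr).
\]
By the strong law of large numbers and Fubini's theorem, with probability one we have $Z_N\to f_{(X,Y)}-f_X\otimes f_Y$ and $D_N\to D:=(1-|f_X|^2)\otimes(1-|f_Y|^2)$ $\rho$-a.e. The strong law for $\|\xi_k\|_\mu^2$ and $\|\eta_k\|_\nu^2$ gives $\int D_N\,\dd\rho\to ab=\int D\,\dd\rho<\infty$ a.s. As in Pratt \cite{Pr}, Fatou's lemma applied to $|Z_N|^2$ and to $D_N-|Z_N|^2$ now shows that $\int|Z_N|^2\,\dd\rho\to V^2(X,Y)\le ab$.
\end{proof}

The moment condition of Theorem~\ref{thm:main} cannot be weakened further.

\begin{corollary}\label{cor:sharp}
Let $\mu,\nu$ have full support and let $X,Y$ be independent, neither of them a.s.\ constant. If $\Ee\Phi(X)+\Ee\Psi(Y)=\infty$, then $N\cdot\VN^2\to\infty$ in probability.
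\end{corollary}

\begin{proof}
The continuous functions $1-|f_X|^2$ and $1-|f_Y|^2$ do not vanish identically, so $a,b>0$. By Tonelli's theorem $a=\Ee\Phi(X_1-X_2)$. If this is finite, then $\Ee\Phi(X-x)<\infty$ for some $x$. The inequality $1-\cos(\alpha+\beta)\le2(1-\cos\alpha)+2(1-\cos\beta)$ then gives $\Ee\Phi(X)\le2\Ee\Phi(X-x)+2\Phi(x)<\infty$. The same holds for $b$, so our assumption forces $ab=\infty$.

Restrict $\mu$ and $\nu$ to $\{|s|>\epsilon\}$ and $\{|t|>\epsilon\}$, and let $\rho_\epsilon$ be the product of the restrictions. These measures are finite, so Theorem~\ref{thm:main} applies to them. Moreover, $c_\epsilon:=\Ee\|\G\|_{\rho_\epsilon}^2\uparrow ab=\infty$ as $\epsilon\downarrow0$. Once $c_\epsilon>0$, expansion in an orthonormal basis gives $\|\G\|_{\rho_\epsilon}^2=c_\epsilon\sum_jp_jg_j^2$, where $p_j\ge0$, $\sum_jp_j=1$, and the $g_j$ are standard normal, possibly dependent. Since $\VN^2\ge\|Z_N\|_{\rho_\epsilon}^2$, the theorem and Jensen's inequality yield
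\[
\limsup_{N\to\infty}\Ee\,\ee^{-N\cdot\VN^2/2}
\le\Ee\,\ee^{-\|\G\|_{\rho_\epsilon}^2/2}
\le\sum_jp_j\,\Ee\,\ee^{-c_\epsilon g_j^2/2}
=(1+c_\epsilon)^{-1/2}.
\]
Letting $\epsilon\downarrow0$ proves the claim.
\end{proof}

\section{Conclusion}

The limit theorem for generalized distance covariance follows from two identities. The decomposition \eqref{eq:split} reduces the statistic to the squared norm of an i.i.d.\ sum, with a remainder of mean square $ab/N$. The Gaussian identity \eqref{eq:laplace} turns the Laplace transform of that squared norm into an average of characteristic functions of real i.i.d.\ sums.

The theorem concerns only the norm of the field $\sqrt NZ_N$, and the proof never establishes convergence of the field itself. This is why tightness, and with it the logarithmic moment condition, plays no role. For non-constant independent vectors and L\'evy measures of full support, $N\cdot\VN^2$ has a finite limit in distribution exactly when $\Ee\Phi(X)+\Ee\Psi(Y)<\infty$.

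\end{document}
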